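\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{A rate-optimal quantum secure direct communication network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One source of entangled photons can support quantum secure direct communication (QSDC) between all pairs of users in a network. However, multi-pair emission limits how fast the links can run together. Here, we bound this rate in the Poisson coincidence model and construct networks that reach the bound at high loss. Consider $N$ users with $L$ analyzers each, $M$ wavelength channels with fixed routing, and $P$ pump lines. The slowest link carries at most a fraction $\min\{\sigma,\ell\sqrt{P\sigma},\ell\}$ of the secrecy rate of a dedicated link, where $\sigma=M/[N(N-1)]$ and $\ell=L/(N-1)$. An explicit family attains the largest value $\ell$ with $N(N-1)/P+P-1$ channels, whereas one pump line requires $N(N-1)$. For 15 users, 30 channels and one analyzer per user, ten pump lines and fixed delays give 2.25 times the most that the existing 15-user allocation can deliver. With switched delays the factor is $45/14\approx3.2$, which is optimal. All results are theoretical.
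\end{abstract}
\maketitle

\section{Introduction}
Shared entanglement allows distant parties to communicate in secret, either by generating a key \cite{bbm} or by quantum secure direct communication (QSDC), in which the photons carry the message \cite{long,deng}. Several fully connected networks have been built around a single source. They include a four-user network with one wavelength pair per link \cite{weng}, and networks of eight \cite{joshi} and forty \cite{liu40} users that share wavelengths through beam splitters. For QSDC, Qi \textit{et al.} connected 15 users in five subnets with 30 channels \cite{qi}, and Yang \textit{et al.} connected four users over 300 km with two pumps \cite{yang}.

Recent work has lowered the spectral cost in two ways. Panwar \textit{et al.} derived exact laws for channel number, fan-out and receiver load when each channel has a unique partner, and evaluated the resulting designs in a key-rate model \cite{panwar,borges}. Other groups gave each channel several partners by using several pumps \cite{huang,liupump,fan}. The scheme closest to ours is that of Huang \textit{et al.} \cite{huang}, where $N$ users receive one channel each and $2N-3$ pump lines fire in turn. However, a count of channels does not determine the secrecy rate, because light meant for one link is noise for the others. To our knowledge, the best rate allowed by a given number of channels, pumps and detectors has not been determined.

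Here, we prove an upper bound on that rate for arbitrary splitting ratios, pump schedules and receiver delays, filters and switches. We then give a wavelength allocation that meets it. At fixed spectrum, $P$ pump lines raise the optimum by a factor $\sqrt P$ until the channels or the analyzers are full. The resulting networks exceed the limit of all single-pump networks with fixed routing, including those of Refs.~\cite{qi,panwar}, and reach almost twice the rate of the scheme in Ref.~\cite{huang}. Proofs are in the supplementary material at the end.

\section{Network composition and rate model}
We first specify the networks to be compared. Time is divided into slots of a common duration, and a network has four parts.

(i) \textit{Source.} There are $M$ channels and $P$ pump lines. A line $\pi$ fixes the sum frequency of a pair, and so matches each channel $c$ with a conjugate $\bar c$. The conjugate may be $c$ itself, or may lie outside the $M$ channels and be lost. The light that one line puts into one channel in one slot is called a pulse. Pair numbers are independent Poisson variables, as is appropriate when a slot contains many modes. Their means may depend on line, channel pair and slot. The source is \emph{flat} if each line illuminates all channels equally. Every pair is in the same two-qubit state $\rho$, with maximally mixed marginals.

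(ii) \textit{Hub.} A fixed fraction $a_{cu}$ of channel $c$ goes to user $u$, with $\sum_u a_{cu}\le1$. Each photon then survives independently with probability $\eta<1$.

(iii) \textit{Receivers.} Each user may block, split, delay and switch the incoming channels on any preset schedule, and feeds them to $L$ analyzers. An analyzer counts the photons in each slot and gives access to the qubit, but does not resolve wavelength. One slot of one analyzer is called a cell. Dark counts are Poissonian and act as maximally mixed qubits.

(iv) \textit{Communication.} All counts are announced. A coincidence of users $u,v$ is a pair of their cells with one count each. It is true if the photons belong to one pair, and accidental otherwise. The users sort coincidences into disjoint classes according to the cells and the announced counts, and run a link protocol on each class.

A class with on average $t$ true and $b$ accidental coincidences has the state $(\rho+xI/4)/(1+x)$, where $x=b/t$. As in the usual rate models \cite{neumann,alnas}, it is credited with $t\,g(x)$ secret bits in the limit of long blocks. The function $g\ge0$ describes the link protocol, including any second transmission and Bell-state measurement. We assume only that $g$ is continuous, is not identically zero, and vanishes for $x\ge2$, where the state is separable. Let $xg(x)$ take its maximum $\kappa$ at $x_*$, and put
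\begin{equation}
R_0=\frac{\kappa\eta^2}{(1-\eta)^2},\qquad
\gamma=\exp\!\left[-\frac{\eta(2-\eta)x_*}{(1-\eta)^2}\right].
\end{equation}
The best rate per slot of a dedicated link, with two channels and two analyzers, lies between $\gamma R_0$ and $R_0$ (supplementary material, parts B and C). At high loss $\gamma\to1$. If link $uv$ carries $R_{uv}$ secret bits per slot while all links operate, our figure of merit is
\begin{equation}
r=\min_{u\ne v}r_{uv},\qquad r_{uv}=R_{uv}/R_0 .
\end{equation}

Next, we describe our network. Choose positive integers $d,m,P$ and set
\begin{equation}
N=2mPd^2+1,\qquad M=2mN+P-1.
\label{eq:par}
\end{equation}
Users are labeled modulo $N$. With $Q=mN$, the signal channels $k=0,\dots,Q-1$ have frequencies $f_++k\Delta$. The idler channels $h=0,\dots,Q+P-2$ have frequencies $f_--h\Delta$, where $f_-<f_+$. Line $\pi=0,\dots,P-1$ has sum frequency $f_++f_--\pi\Delta$, so it pairs signal $k$ with idler $k+\pi$. Each channel is split equally among $d$ users:
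\begin{equation}
\begin{aligned}
\text{signal }k&\ \to\ \{(k-qP)d^2-\beta:\ 0\le\beta<d\},\\
\text{idler }h&\ \to\ \{hd^2+\alpha d+1:\ 0\le\alpha<d\},
\end{aligned}
\label{eq:alloc}
\end{equation}
where $q=\lfloor k/N\rfloor$. The lines fire in consecutive slots, and each user delays its channels so that their pulse trains do not overlap. For $0\le h\le P-2$, on--off gates pass idler $h$ only when $\pi\le h$, and idler $h+Q$ only when $\pi>h$.

Several ingredients are borrowed. Firing lines in turn comes from Ref.~\cite{huang}, and separating pulsed channels in time is discussed in Refs.~\cite{weng,vinet}. The offsets $\alpha d+1$ and $-\beta$ follow Rosa's labeling of complete bipartite graphs \cite{rosa}. Covering all pairs by a sliding window is reminiscent of $k$-radius sequences \cite{radius}.

\section{Results}
We begin with the limit that every network obeys.

\textbf{Theorem 1.} \textit{Every network of the form (i)--(iv) satisfies}
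\begin{equation}
r\le\min\{\sigma,\ \ell\sqrt{P\sigma},\ \ell\},
\label{eq:main}
\end{equation}
\textit{where $\sigma=M/[N(N-1)]$ and $\ell=L/(N-1)$. The bounds $\sigma$ and $\ell$ also hold if the hub is switched on a preset schedule. If neither the pumps nor the routing depend on time, then also $r\le\ell^2$.}

The first term is set by the spectrum and the last by the analyzers. The middle term is the cost of fixed routing. With few lines the channels must be split widely, and the analyzers spend their slots on pulses whose partners mostly go elsewhere. The allocation above pays essentially no more than this cost.

\textbf{Theorem 2.} \textit{With a flat source and no dark counts, the network of Eqs.~(\ref{eq:par}) and (\ref{eq:alloc}) gives every link}
\begin{equation}
r_{uv}=\frac{\gamma}{Pd^2\lceil 2md/L\rceil}.
\label{eq:ach}
\end{equation}
\textit{If $L$ divides $2md$, this equals $\gamma\ell/d$. It is then exactly $\gamma$ times the bound (\ref{eq:main}) when $d=1$ or $P=1$, and more than $0.97\gamma$ times the bound otherwise. Without gates, Eq.~(\ref{eq:ach}) holds with $2md+1$ in place of $2md$.}

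In particular, the largest rate $\ell$ requires $M\ge N(N-1)/P$. Whenever $N-1$ is a multiple of both $2P$ and $LP$, only $P-1$ further channels suffice at high loss. A version with subnets settles the optimum when users are numerous, with no divisibility condition.

\textbf{Theorem 3.} \textit{Neglect dark counts and let $\eta\to0$. As $M/P\to\infty$ and $N^2/(MP)\to\infty$, the best achievable $r$ is}
\begin{equation}
r_{\rm opt}\sim
\begin{cases}
L\sqrt{MP}/N^2, & L^2P/M\to0,\\
M/N^2, & L^2P\ge M .
\end{cases}
\label{eq:asym}
\end{equation}

Finally, we return to the size of the network in Ref.~\cite{qi}. Number 30 consecutive grid channels from 1 to 30, and use the ten lines that pair channels $c,c'$ with $26\le c+c'\le35$. Each user receives two unsplit channels, as listed in Table~\ref{tab:alloc}.

\textbf{Theorem 4.} \textit{With $L=1$, a flat source and no dark counts, this 15-user network achieves $r=\gamma/20$ with one fixed delay per user and no gates. With switched receiver delays it achieves $r=\gamma/14$. No 15-user network with $L=1$ exceeds $1/14$, for any $M$ and $P$.}

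\begin{table}[!htb]
\caption{\label{tab:alloc}Allocation for 15 users. The last column lists the channels that some line pairs with a channel of the user. In every row it contains a channel of each other user.}
\begin{ruledtabular}
\begin{tabular}{ccc}
User & Channels & Channels reached\\
\hline
1 & 1, 23 & 3--12, 25--30\\
2 & 2, 12 & 14--30\\
3 & 3, 19 & 7--16, 23--30\\
4 & 4, 14 & 12--30\\
5 & 5, 15 & 11--30\\
6 & 6, 30 & 1--5, 20--29\\
7 & 7, 24 & 2--11, 19--28\\
8 & 8, 22 & 4--13, 18--27\\
9 & 9, 21 & 5--14, 17--26\\
10 & 10, 29 & 1--6, 16--25\\
11 & 11, 20 & 6--24\\
12 & 13, 25 & 1--10, 13--22\\
13 & 16, 26 & 1--19\\
14 & 17, 27 & 1--18\\
15 & 18, 28 & 1--17\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:comp} compares these rates with upper bounds for the earlier architectures, all evaluated with the same link protocol, loss and slot duration. Reference~\cite{qi} lets users block unwanted wavelengths, so we take its second entry, $1/45$, as the baseline.

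\begin{table}[!htb]
\caption{\label{tab:comp}Worst-link rate for $N=15$, $L=1$ and a flat source. The entries are derived in the model and are not measurements.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Network & $M$ & $P$ & $r$\\
\hline
Ref.~\cite{qi}, continuous, unfiltered & 30 & 1 & $\le1/324$\\
Ref.~\cite{qi}, any receivers & 30 & 1 & $\le1/45$\\
Any single-line network & 30 & 1 & $<1/37$\\
One channel per user \cite{huang} & 15 & 27 & $\le1/27$\\
\hline
Theorem 4, fixed delays & 30 & 10 & $\gamma/20$\\
Theorem 4, switched delays & 30 & 10 & $\gamma/14$\\
Theorem 2, fixed delays and gates & 36 & 7 & $\gamma/14$\\
\hline
Any network & any & any & $\le1/14$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}
\textbf{Network size and resources.}
We comment on three points. First, the advantage grows with the network. Taking $d=m=L=1$ and $P=19$ connects 39 users on 96 channels at $r=\gamma/38$. A single-line network has $r<1/149$ on these channels and needs 1482 channels to reach $1/38$. One channel per user gives at most $1/75$, with 75 lines. In the first regime of Eq.~(\ref{eq:asym}), the number of users served at a given rate is $P^{1/4}$ times the single-line optimum.

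Second, reconfigurable hubs \cite{appas,wang} can avoid the middle term of Eq.~(\ref{eq:main}), but they remain subject to $r\le\ell$. For uniform traffic at high loss, they therefore cannot improve on our fixed allocation with $d=1$ and $L$ dividing $2m$.

Third, the required source has a close precedent. Reference~\cite{huang} used 37 lines, with pulses about 300 ps apart, and Theorem 4 needs ten. Our rates do neglect dispersion, crosstalk and excess component loss. An extra transmission $\tau$ per photon multiplies them by $\tau^2$ at high loss. The fixed-delay design thus stays ahead of the $1/45$ baseline for $\tau>2/3$, and ahead of $1/27$ for $\tau>0.87$. Pulsed pumping also calls for polarization or time-bin qubits, and a slot must be long enough to hold one.

\textbf{Security and scope.}
The construction changes only how pairs are delivered. Each accepted qubit belongs to one link, and acceptance is decided from counts before any check basis is disclosed. False announcements by other users can influence which pairs are tested, but an untrusted source already has this power. Each link therefore relies on the security proof of its own protocol for an untrusted source.

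As an example, take two-step QSDC \cite{deng} with a Bell state $\rho$, heralded storage and an ideal second transmission. For a Bell-diagonal state of entropy $H$, the receiver obtains $2-H$ bits per pair, while an eavesdropper holding the purification and the traveling photon obtains at most $H$. The asymptotic secrecy rate $2-2H$ is achievable \cite{wu}. Hence $g(x)=(1+x)\max\{2-2H,0\}$, where $H$ is the entropy of $(4+x,x,x,x)/(4+4x)$. This entropy increases with $x$ and exceeds 1 at $x=0.4$, so $x_*<0.4$. It follows that $\gamma>0.91$ for $\eta\le0.1$ and $\gamma>0.99$ for $\eta\le0.01$.

Optimality refers to the model (i)--(iv). It does not extend to repeaters, interference at the hub, higher-dimensional encoding or finite blocks. We claim no improvement in distance or fidelity.

\section{Summary}
We have bounded the worst-link secrecy rate of a fully connected entanglement network in terms of its users, channels, pump lines and analyzers, and have given networks that attain the bound at high loss. On 30 channels, 15 users can communicate at the highest rate that one analyzer each permits. The link protocol enters only through $g$, so the results also apply to entanglement-based key distribution.

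\section{Supplementary material}
\textbf{A. The cost of accidental coincidences.}
Consider a run whose emissions and detections lie within $n$ slots. Write $e=(c,\pi,s)$ for the pulse in channel $c$ from line $\pi$ in slot $s$. Its conjugate is $\bar e=(\bar c,\pi,s)$, and both have mean photon number $\mu_e$. If $\bar c=c$, the mean pair number is $\mu_e/2$.

A photon of $e$ is registered in cell $i$ with probability $\eta w_e(i)$. The weight $w_e(i)$ does not depend on $\pi$, and $\sum_{i\in u}w_e(i)\le a_{cu}$. For $i\neq j$ define
\begin{equation}
S_i=\sum_e\mu_ew_e(i),\quad T_{ij}=\sum_e\mu_ew_e(i)w_{\bar e}(j).
\end{equation}
Terms that contain a conjugate outside the $M$ channels are zero. Cells with $S_i=0$ have no true coincidences and are omitted from the sums below. We claim that
\begin{equation}
r_{uv}\le\frac1n\sum_{i\in u,\,j\in v}\frac{T_{ij}^2}{S_iS_j}.
\label{eq:noise}
\end{equation}

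By Poisson thinning, the number of pairs registered in cells $i\ne j$ is Poissonian with mean $t_{ij}=\eta^2T_{ij}$. Call a count lone if it is dark or its partner is registered nowhere. The number of lone counts in $i$ is Poissonian with mean $o_i\ge\eta(1-\eta)S_i$. These variables, together with the numbers of pairs registered within one cell, are independent.

Let $\omega$ specify cells $i\in u$, $j\in v$ and a pattern of counts for the whole network, with one count in each of $i$ and $j$. Let $t_\omega$ and $b_\omega$ be the probabilities that this pattern occurs with the coincidence true and accidental, respectively. In a configuration that contributes to $t_\omega$, replace the pair in $i,j$ by two lone counts. This map is injective, preserves the pattern, and multiplies the probability by $o_io_j/t_{ij}$. Hence $b_\omega\ge t_\omega o_io_j/t_{ij}$ whenever $t_\omega>0$.

A class is a set of such $\omega$, with $t=\sum t_\omega$ and $b=\sum b_\omega$. From $g(x)\le\kappa/x$ and the Cauchy--Schwarz inequality,
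\begin{equation}
t\,g(b/t)\le\kappa\frac{t^2}{b}\le\kappa\sum_\omega\frac{t_\omega^2}{b_\omega}
\le\kappa\sum_\omega\frac{t_\omega t_{ij}}{o_io_j}.
\end{equation}
The classes are disjoint, and for fixed $i,j$ the $t_\omega$ sum to at most $t_{ij}$. The link thus yields at most $\kappa\sum_{i,j}t_{ij}^2/(o_io_j)$ bits per run. Inserting the values of $t_{ij}$ and the lower bounds on $o_i$ proves Eq.~(\ref{eq:noise}).

\textbf{B. Proof of Theorem 1.}
Let $p_e(i)=\mu_ew_e(i)/S_i$ be the share of pulse $e$ in the light of cell $i$, so that $\sum_ep_e(i)=1$. Fix $i,j$ and put $z_e=\sqrt{p_e(i)p_{\bar e}(j)}$. Conjugation is injective, so Cauchy--Schwarz gives $\sum_ez_e\le1$. A second application gives
\begin{equation}
\begin{split}
\frac{T_{ij}^2}{S_iS_j}&=\Big(\sum_ez_e\sqrt{w_e(i)w_{\bar e}(j)}\Big)^2\\
&\le\sum_ez_e\,w_e(i)w_{\bar e}(j).
\end{split}
\end{equation}
With $y_{eu}=\max_{i\in u}p_e(i)$, Eq.~(\ref{eq:noise}) now implies
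\begin{equation}
r_{uv}\le\frac1n\sum_ea_{cu}a_{\bar cv}\sqrt{y_{eu}y_{\bar ev}}.
\label{eq:master}
\end{equation}

The numbers $y_{eu}$ obey two constraints. A user has $nL$ cells, and the shares in each cell sum to one. Also, all lines in the same channel and slot are routed alike. Therefore
\begin{equation}
\sum_ey_{eu}\le nL,\qquad
y_{eu}\le\varphi_e:=\frac{\mu_{c\pi s}}{\sum_{\pi'}\mu_{c\pi's}},
\label{eq:budget}
\end{equation}
where $0/0=0$ and $\sum_e\varphi_e\le nM$. Bound the square root in Eq.~(\ref{eq:master}) by the arithmetic mean and sum over ordered pairs of users. Since $\sum_ua_{cu}\le1$,
\begin{equation}
N(N-1)r\le\frac1n\sum_{e,u}a_{cu}y_{eu}\le\min\{M,NL\}.
\end{equation}
This gives the bounds $\sigma$ and $\ell$. The argument so far is unchanged if $a_{cu}$ depends on the slot.

For a fixed hub, write $\lambda=(c,\pi)$, $\bar\lambda=(\bar c,\pi)$ and $\theta_{\lambda u}=n^{-1}\sum_sy_{(c,\pi,s)u}$. Cauchy--Schwarz in $s$ turns Eq.~(\ref{eq:master}) into
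\begin{equation}
r_{uv}\le\sum_\lambda a_{cu}a_{\bar cv}\sqrt{\theta_{\lambda u}\theta_{\bar\lambda v}},
\qquad\sum_\lambda\theta_{\lambda u}\le L.
\label{eq:avg}
\end{equation}
Put $\Theta_\lambda=\sum_u\theta_{\lambda u}$, so that $\sum_\lambda\Theta_\lambda\le NL$. H\"older's inequality gives $\sum_ua_{cu}^{2/3}\theta_{\lambda u}^{1/3}\le\Theta_\lambda^{1/3}$. Raise the first inequality of Eq.~(\ref{eq:avg}) to the power $2/3$, which is subadditive, and sum over users:
\begin{equation}
\begin{split}
N(N-1)r^{2/3}&\le\sum_\lambda\Theta_\lambda^{1/3}\Theta_{\bar\lambda}^{1/3}
\le\sum_\lambda\Theta_\lambda^{2/3}\\
&\le(MP)^{1/3}(NL)^{2/3}.
\end{split}
\end{equation}
The last two steps use Cauchy--Schwarz and then H\"older's inequality over the $MP$ values of $\lambda$. Rearranging gives $r\le\ell\sqrt{P\sigma}$.

In time-independent operation, $S_i=S_A$ depends only on the analyzer $A$, and $T_{ij}=T_{AB}(\delta)$ only on the analyzers and the time difference. Also $\sum_{B,\delta}T_{AB}(\delta)\le S_A$. For long runs, Eq.~(\ref{eq:noise}) and subadditivity of the square root give
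\begin{equation}
\sqrt{r_{uv}}\le\sum_{A\in u,\,B\in v,\,\delta}\frac{T_{AB}(\delta)}{2}\Big(\frac1{S_A}+\frac1{S_B}\Big).
\end{equation}
Summing over ordered pairs yields $N(N-1)\sqrt r\le NL$, that is, $r\le\ell^2$. \hfill$\square$

\textbf{C. Rate of an isolated pair of pulses.}
Suppose that two distinct conjugate pulses of mean $\mu$ are each split equally among $d$ cells, and that these $2d$ cells are distinct and receive no other light. Accept the event that there is exactly one count on each side. With $\nu$ dark counts per cell on average, the Poisson means of part A are
\begin{equation}
t=\eta^2\mu/d^2,\qquad o=\eta(1-\eta)\mu/d+\nu,
\end{equation}
and their total is $\Lambda=d^2t+2do$. A given pair of opposite cells has an accepted true coincidence with probability $te^{-\Lambda}$, and an accepted accidental one with probability $o^2e^{-\Lambda}$. It therefore yields $e^{-\Lambda}t\,g(o^2/t)$ bits.

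For $\nu=0$, choose $\mu=x_*/(1-\eta)^2$. Then $o^2/t=x_*$ and $e^{-\Lambda}=\gamma$, so the yield is $\gamma R_0/d^2$. A link that is served in this way once per frame of $F$ slots has, in a long run,
\begin{equation}
r_{uv}=\gamma/(Fd^2).
\label{eq:iso}
\end{equation}
The same $\mu$ works for all pulses, so a flat source suffices. If some splitter ports are vacant, $t$ is unchanged, $\Lambda$ does not increase, and the noise ratio lies between $x_*$ and $x_*/(1-\eta)^2$. By continuity of $g$, Eq.~(\ref{eq:iso}) then still holds as $\eta\to0$.

\textbf{D. Proof of Theorem 2.}
Under line $\pi$, the label of a user of idler $k+\pi$ minus that of a user of signal $k$ is
\begin{equation}
1+\beta+\alpha d+(\pi+qP)d^2\pmod N.
\end{equation}
As $\beta,\alpha,\pi,q$ run over their ranges, this expression takes each value from 1 to $mPd^2=(N-1)/2$ exactly once. Any two users have such a difference in exactly one order, which fixes $\beta,\alpha,\pi,q$. Since $N\equiv1\pmod{d^2}$, the number $d^2$ is invertible modulo $N$. The signal user therefore fixes $k$ among the $N$ values with $\lfloor k/N\rfloor=q$. Thus each link is served by exactly one line and one signal--idler pair.

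By the same invertibility, each user receives $md$ signals and $md$ of the idlers $0,\dots,Q-1$. For $h\le P-2$, idlers $h$ and $h+Q$ go to the same users. The first has a signal partner exactly when $\pi\le h$, and the second exactly when $\pi>h$. The gates thus remove no useful pulse, and the two channels together fill one train of $P$ slots. Each user has $2md$ trains.

Give each analyzer at most $\lceil2md/L\rceil$ trains, delayed by $0,P,2P,\dots$ slots. Repeat the pump sequence every $F=P\lceil2md/L\rceil$ slots. No cell receives more than one pulse, so Eq.~(\ref{eq:iso}) gives Eq.~(\ref{eq:ach}).

Without gates, the idlers $h+Q$ need trains of their own. Their users $hd^2+\alpha d+1$, with $0\le h\le P-2$ and $0\le\alpha<d$, are all distinct modulo $N$. Each user then has at most $2md+1$ trains.

If $L$ divides $2md$, the gated network has $Fd^2=d(N-1)/L$, so $r=\gamma\ell/d$. For $d=1$ this is $\gamma$ times the last term of Eq.~(\ref{eq:main}). In general, the middle term is
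\begin{equation}
\ell\sqrt{P\sigma}=\frac\ell d\sqrt{1+\frac{P-1}{2mN}},
\end{equation}
which is $\ell/d$ for $P=1$. The first term satisfies $\sigma\ge2m/(N-1)\ge\ell/d$, so the minimum is $\ell/d$ in both cases. For $d\ge2$ we have $(P-1)/(2mN)<1/(4m^2d^2)\le1/16$, and $\sqrt{16/17}>0.97$. \hfill$\square$

\textbf{E. Proof of Theorem 3.}
The upper bounds follow from Theorem 1. For the construction, take $m=\lfloor\frac12\sqrt{M/P-1}\rfloor$ and $K=2mP-1$. Divide the users into $K$ subnets of at most $d=\lceil N/K\rceil$ users, each behind a $1\times d$ splitter. Use the earlier frequencies and gates with $Q=mK$. This takes $2mK+P-1\le(4m^2+1)P\le M$ channels.

Send signal $k$ to subnet $k-qP$, where $q=\lfloor k/K\rfloor$, and idler $h$ to subnet $h$, both modulo $K$. (For $P=1$ and $m=d=3$, this is the allocation of Ref.~\cite{qi} up to relabeling.) The differences $\pi+qP$ cover $0,\dots,(K-1)/2$, and for each $q$ the signals visit every subnet. Hence all links between and within subnets are served.

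Each user has $2m$ trains. The schedule of part D then gives $r\ge1/(Pd^2\lceil2m/L\rceil)$ as $\eta\to0$. In the stated limits,
\[
2m\sim\sqrt{M/P},\qquad K\sim\sqrt{MP},\qquad d\sim N/K.
\]
Moreover, $\lceil2m/L\rceil$ is asymptotic to $2m/L$ in the first case of Eq.~(\ref{eq:asym}) and equals 1 in the second. Substitution completes the proof. \hfill$\square$

\textbf{F. Proof of Theorem 4.}
Channel $c$ is paired with those of the channels $26-c,\dots,35-c$ that lie between 1 and 30. This gives the last column of Table~\ref{tab:alloc}, and comparison with the second column shows that all 105 links are served. Choose one line and channel pair for each link. The channels are unsplit, so different links use different pulses.

Fire the ten lines in the first ten slots of a frame. For $F=20$, each user delays one channel by ten slots, which isolates all pulses. For $F=14$, each user blocks its six unused pulses and sends the other fourteen to distinct slots of the next frame. Equation~(\ref{eq:iso}) with $d=1$ gives both rates. Theorem 1 gives $r\le\ell=1/14$. \hfill$\square$

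\textbf{G. Bounds for the earlier architectures.}
In Ref.~\cite{qi}, each user receives one third of six channels. Four lead to the other subnets, and two form a conjugate pair within the user's own subnet. With a flat continuous pump, $L=1$ and no filtering, $S_i=2\mu$. Users in different subnets have $T_{ij}=\mu/9$ at one time difference, so Eq.~(\ref{eq:noise}) gives $r\le1/324$.

For arbitrary pump schedules and receivers, Eq.~(\ref{eq:avg}) gives $r_{uv}\le\frac1{18}\sum(\theta_{\lambda u}+\theta_{\bar\lambda v})$, summed over the channels of $u$ whose conjugates reach $v$. Add these inequalities over ordered pairs, with weight 1 between subnets and $3/2$ within a subnet. The weights total $15(12+3)=225$, and each $\theta_{\lambda u}$ for a received channel occurs with total weight 6. For $L=1$ we obtain $225r\le\frac13\sum_{\lambda,u}\theta_{\lambda u}\le5$, so $r\le1/45$.

For any single-line network with $N=15$, $M=30$ and $L=1$, Theorem 1 gives $r\le1/(14\sqrt7)<1/37$.

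Lastly, suppose that each user has one channel of its own, with frequencies $f_1<\dots<f_N$, and that the source is flat. The time average $\bar\varphi_\pi$ of $\varphi_e$ is then independent of the channel, and $\sum_\pi\bar\varphi_\pi\le1$. Link $uv$ is served only by the line $\pi$ with sum frequency $f_u+f_v$, so Eqs.~(\ref{eq:master}) and (\ref{eq:budget}) give $r_{uv}\le\bar\varphi_\pi$. The sums
\[
f_1+f_2<\dots<f_1+f_N<f_2+f_N<\dots<f_{N-1}+f_N
\]
require $2N-3$ different lines. Hence $r\le1/(2N-3)$.

\end{document}
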